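\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\title{A Sharp Stability Criterion for Small Periodic Travelling Waves of the Kawahara Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide the spectral stability of the small $2\pi$-periodic travelling waves of
$u_t=\alpha u_{xxx}+\beta u_{5x}+\sigma(u^2)_x$ for every value of $\alpha/\beta$. These waves are stable if and only if $\alpha/\beta<5/4$ or $\alpha/\beta=95/27$. In particular, the $1{:}K$ Wilton ripples are unstable for every $K$ and on every branch. At the isolated value $95/27$, eigenvalues of opposite Krein signature collide without producing any instability. For all non-resonant parameters we find the exact order of the largest growth rate. The main step is a sign argument showing that the lowest-order collision has a nonzero coupling coefficient, however high that order is.
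\end{abstract}

\maketitle

\section{Introduction}

This paper determines which small periodic travelling waves of the Kawahara equation
\begin{equation}\label{kaw}
u_t=\alpha u_{xxx}+\beta u_{5x}+\sigma(u^2)_x,\qquad \beta\sigma\neq0,
\end{equation}
are spectrally stable. We study the waves of minimal period $2\pi$ that bifurcate from zero at the speed $V_0=\alpha-\beta$, and we allow perturbations with any Floquet exponent. We show that they are stable exactly when
\[
\alpha/\beta<5/4\qquad\text{or}\qquad\alpha/\beta=95/27 .
\]

The starting point is the work of Trichtchenko, Deconinck \& Koll\'ar \cite{TDK}, which builds on \cite{DT,KDT,MS}. They found a quadratic equation that locates the collisions of eigenvalues of opposite Krein signature at zero amplitude. This gives a necessary condition for high-frequency instability, and they observed instability numerically in examples. Creedon \emph{et al.} \cite{CDT} and Akers \& Creedon \cite{AC} derived formal expansions of the unstable spectrum for pairwise collisions of low order. On the rigorous side, Haragus \emph{et al.} \cite{HLS} proved stability in a particular scaling regime. Maspero \& Radakovic \cite{MR} described the spectrum near the origin for non-resonant waves, away from four degenerate values of $\alpha/\beta$.

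For $\alpha/\beta>25/3$ the non-resonant waves are modulationally stable, and every collision of opposite signature has order greater than $\sqrt{\alpha/\beta-1}$. No expansion of fixed order can therefore settle the problem. Instabilities of arbitrary order have been established for the Euler--Poisson system by Noble \emph{et al.} \cite{NRS} and for water waves by Berti \emph{et al.} \cite{BCMV}. We follow them in reducing the question to the nonvanishing of a single Taylor coefficient. In those works the coefficient is shown to be a nontrivial analytic function of a parameter, which leaves an exceptional set. Here we determine its sign, and we also treat the collisions of three eigenvalues, so that no parameter is left out.

Resonant solutions of \eqref{kaw}, or Wilton ripples, were expanded by Haupt \& Boyd \cite{HB}, and Creedon \cite{C} proved that they exist for every $1{:}K$ resonance. Their instability was seen numerically for $K=2$ in \cite{TDK}; for related results on water waves see \cite{HMPS,HY}. We prove that all of these ripples are unstable.

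Section~\ref{sec2} states the criterion and reduces the spectral problem to small matrices. Section~\ref{sec3} treats non-resonant solutions and Section~\ref{sec4} treats resonant ones. Section~\ref{sec5} discusses consequences and limitations.

\section{Stability Criterion for Small-Amplitude Solutions}\label{sec2}

Put
\[
\kappa=\frac\alpha\beta-1,\qquad P(\xi)=(\xi^2-1)(\xi^2-\kappa),\qquad \omega(\xi)=\xi P(\xi).
\]
In a frame moving with speed $V=V_0+\beta c$, and after rescaling $t$ and $u$, equation \eqref{kaw} reads $u_t=\partial_x\big(P(-i\partial_x)u+cu+u^2\big)$. By Galilean invariance we may assume that $u$ has zero mean. A \emph{wave} is a real stationary solution $u=\sum\hat u_je^{ijx}$ of minimal period $2\pi$. It satisfies
\begin{equation}\label{prof}
\hat u_0=0,\qquad (P(j)+c)\hat u_j+(\hat u*\hat u)_j=0\quad(j\ne0).
\end{equation}
It is \emph{small} if $\|u\|_\infty+|c|$ is small. We translate it so that $\hat u_1=\eps\geq0$. We call $\kappa$ \emph{resonant} if $\kappa=K^2$ for an integer $K\ge2$. As explained in Sections~\ref{sec3} and~\ref{sec4}, every small wave has $\eps>0$, is even, and lies on one of finitely many branches on which $(u,c)$ is analytic in $\eps$ and of size $O(\eps)$.

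Perturbations $e^{i\nu t}\sum_jv_je^{i\xi_jx}$, with $\xi_j=\mu+j$ and $\mu\in\mathbb R/\mathbb Z$, lead to the spectral problem
\begin{equation}\label{spec}
\nu v_j=(\omega(\xi_j)+c\xi_j)v_j+\xi_j(Wv)_j,\qquad Wv=2\hat u*v,\qquad v\in\ell^2(\mathbb Z).
\end{equation}
Its coefficients are real, so non-real eigenvalues occur in conjugate pairs. The largest growth rate is $\Gamma=\sup|\Im\nu|$, taken over all $\mu$ and all eigenvalues. The wave is spectrally stable if $\Gamma=0$. Eigenvalues are continuous in $\mu$, so we may ignore $\mu=0$.

\begin{theorem}\label{main}
Fix $\kappa\in\mathbb R$. If $\kappa<1/4$ or $\kappa=68/27$, all sufficiently small waves are spectrally stable. Otherwise they are all spectrally unstable. Moreover:
\begin{enumerate}
\item[(a)] In the unstable non-resonant cases, $\Gamma$ lies between two positive multiples of $\eps^r$, where
\[
\begin{array}{c|cccc}
\kappa&[\frac14,\frac23)&\frac23&(\frac23,\frac{22}3)&[\frac{22}3,\infty)\\[2pt]\hline
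r&1&4/3&2&\lceil\sqrt\kappa\,\rceil
\end{array}
\]
In the last range $\Gamma/\eps^r$ converges to the constant in \eqref{sharp}.
\item[(b)] If $\kappa=K^2$ is resonant, then $\Gamma\ge C\eps^{\max(2,\,2K-4)}$ with $C>0$.
\item[(c)] All sufficiently small waves with $|\kappa-68/27|\le\eps$ are stable.
\end{enumerate}
\end{theorem}

\subsection{Reduction to the Colliding Modes}
By a Neumann series, the eigenvalues lie in the discs $|\nu-\omega(\xi_j)|\le(|c|+\|W\|)|\xi_j|$. For large $|j|$, uniformly in $|\mu|\le1/2$, each disc is disjoint from all the others. By continuation from zero amplitude it contains exactly one eigenvalue, which must be real. Hence non-real eigenvalues are bounded and
\begin{equation}\label{triv}
\Gamma=O(\eps).
\end{equation}
By compactness, it suffices to work near each real point $(\mu_0,\nu_0)$.

Let $J=\{j:\omega(\mu_0+j)=\nu_0\}$ and $Q_j=P(\xi_j)+c-\nu/\xi_j$. Let $G$ be the diagonal operator with entries $1/Q_j$ for $j\notin J$ and $0$ for $j\in J$. It is bounded and analytic near $(\mu_0,\nu_0)$. The equations \eqref{spec} with $j\notin J$ give $v=(1+GW)^{-1}v_J$. The remaining equations become
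\begin{equation}\label{red}
Nv_J=0,\qquad N=(Q_j\delta_{jk}+B_{jk})_{j,k\in J},\qquad B=W(1+GW)^{-1}=W-WGW+\cdots.
\end{equation}
The matrix $N$ is symmetric, and real for real $\nu$. Multiplying row $j$ by $\xi_j$ and conjugating by $\diag|\xi_j|^{1/2}$ turns $N$ into $S(\nu)-\nu$, where
\[
S_{jk}=(\omega(\xi_j)+c\xi_j)\delta_{jk}+\operatorname{sgn}(\xi_j)|\xi_j\xi_k|^{1/2}B_{jk}.
\]
By Rouch\'e's theorem, $\det(S(\nu)-\nu)$ has exactly $|J|$ zeros near $\nu_0$.

Suppose $S(\nu)v=\nu v$ with $|v|=1$. Since $\partial_\nu S=O(\eps^2)$, we have $\Im\nu=\Im\langle S(\Re\nu)v,v\rangle+O(\eps^2|\Im\nu|)$. Only the antisymmetric part of $S(\Re\nu)$ contributes, so
\begin{equation}\label{upper}
|\Im\nu|^2\le(1+O(\eps^2))\sum_{j,k\in J,\ \xi_j>0>\xi_k}|\xi_j\xi_k|\,B_{jk}(\Re\nu)^2 .
\end{equation}
This is a quantitative form of the Krein condition. Lower bounds come from the next lemma.

\begin{lemma}\label{cross}
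Let $f,g,h$ be real analytic functions of $(m,l,\eta)$ near $(m_0,l_0,0)$, and let $r\ge1$. Suppose that at this point $f=g=0$, $f_mg_l\ne f_lg_m$, $f_lg_l<0$ and $h\ne0$. Then for small $\eta>0$ there are a real $m$ and a root $l$ of $fg=\eta^{2r}h^2$ with
$\Im l=\big(|h|/\sqrt{-f_lg_l}+o(1)\big)\eta^r$.
\end{lemma}

\begin{proof}
The implicit function theorem gives a real solution $(m(\eta),l(\eta))$ of $f=g=0$. At $m=m(\eta)$ and $l=l(\eta)+\eta^r\zeta$, the function $\eta^{-2r}fg-h^2$ tends to $f_lg_l\zeta^2-h^2$, locally uniformly in $\zeta\in\mathbb C$. Apply Hurwitz's theorem.
\end{proof}

\subsection{Collisions of Opposite Signature}
We recall the criterion of \cite{TDK}. With $s=\xi(\xi+n)$,
\begin{equation}\label{quad}
\omega(\xi+n)-\omega(\xi)=nF_n(s),\qquad F_n(s)=5s^2+(5n^2-3-3\kappa)s+P(n).
\end{equation}
A collision of opposite signature and order $n$ is a pair of wavenumbers $-X<0<Y$ with $X+Y=n$ and $F_n(-XY)=0$. Thus it corresponds to a root $s\in[-n^2/4,0)$. We have
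\[
F_1=s(5s+2-3\kappa),\qquad F_2=(s+1)(5s+12-3\kappa),
\]
and the root $s=-1$ of $F_2$ belongs to the origin $(\mu_0,\nu_0)=(0,0)$. For $n\ge3$ the equation $F_n=0$ reads
\[
1+\kappa=\frac{5s^2+5n^2s+n^4-1}{3s+n^2-1}.
\]
The derivative of the right side has numerator $15s^2+10(n^2-1)s+(n^2-1)(2n^2-3)$, whose discriminant is negative. So the right side increases from $1+n^2/4$ to $1+n^2$ on $[-n^2/4,0]$. Away from the origin, such a collision therefore exists exactly when
\begin{equation}\label{list}
n=1:\ \tfrac14\le\kappa<\tfrac23,\qquad n=2:\ \tfrac73<\kappa<4,\qquad n\ge3:\ \tfrac{n^2}4\le\kappa<n^2 .
\end{equation}
It is unique up to exchanging $X$ and $Y$, and $s$ is a simple root. Differentiating \eqref{quad} then shows that
\begin{equation}\label{trans}
\omega'(X)\ne\omega'(Y)\quad\text{if }X\ne Y.
\end{equation}

\section{Asymptotic Analysis of Non-Resonant Solutions}\label{sec3}

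For non-resonant $\kappa$, the kernel of the linear part of \eqref{prof} consists of the modes $\pm1$. Lyapunov--Schmidt reduction shows that the small waves form one even analytic branch. We use the following selection rule. A quantity that is multiplied by $e^{ij\theta}$ when $u$ is translated by $\theta$ contains only monomials $\hat u_1^p\hat u_{-1}^q$ with $p-q=j$. It gives $\hat u_j=A_j\eps^j+O(\eps^{j+2})$ for $j\geq1$, where
\begin{equation}\label{stokes}
A_1=1,\qquad -P(j)A_j=\sum_{i=1}^{j-1}A_iA_{j-i}\quad(j\ge2).
\end{equation}
In particular $A_2=1/(3\kappa-12)$ and $c=-2A_2\eps^2+O(\eps^4)$. Likewise, $B_{jk}$ is $\eps^{|j-k|}$ times an analytic function of $\eps^2$. Since $\hat u_0=0$, we also have $B_{jj}=O(\eps^2)$.

\subsection{The Origin}
Define
\[
\gamma=2A_2-\frac4{3\kappa-2}=\frac{2(22-3\kappa)}{3(\kappa-4)(3\kappa-2)}.
\]
For $\kappa\notin\{0,\frac23,1,\frac73,\frac{22}3\}$, the next lemma is due to Maspero \& Radakovic \cite{MR}. We give a proof that covers these values too.

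\begin{lemma}\label{origin}
The contribution to $\Gamma$ from a small neighbourhood of the origin is
\begin{enumerate}
\item[(i)] zero if $\kappa<\frac23$, $\frac73<\kappa<4$ or $\kappa>\frac{22}3$, and $O(\eps^4)$ if $\kappa=\frac{22}3$;
\item[(ii)] of exact order $\eps^2$ if $\frac23<\kappa\le\frac73$ or $4<\kappa<\frac{22}3$;
\item[(iii)] of exact order $\eps^{4/3}$ if $\kappa=\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $J=\{-1,0,1\}$. First let $\kappa\ne2/3$, and write $\nu=\mu w$ with $w$ near $w_1=\omega'(1)=2-2\kappa$. Then $Q_0=P(\mu)+c-w$ is close to $3\kappa-2\neq0$, so mode $0$ can also be eliminated. We obtain \eqref{red} on the modes $\pm1$, analytic in $(\mu,w,\eps)$. The symmetry $(\mu,j)\mapsto(-\mu,-j)$ gives
\[
N_{\pm1,\pm1}=E\pm\mu T,\qquad N_{1,-1}=\eps^2g,
\]
with $E,T,g$ even in $\mu$ and in $\eps$. At $\mu=0$, the vector $v_j=j\hat u_j$ satisfies $Q_jv_j+(Wv)_j=0$ for all $j$ and $w$. Hence $E=\eps^2g$ there, and so $E=\eps^2g+\mu^2H$ with $H$ analytic. The equation $\det N=0$ becomes
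\begin{equation}\label{mod}
T^2=H(\mu^2H+2\eps^2g).
\end{equation}
At $(0,w_1,0)$, formula \eqref{red} gives $T=0$, $T_w=-1$, $H=\omega''(1)/2=7-3\kappa$ and $g=\gamma$. Thus \eqref{mod} has two roots near $w_1$, which are real or conjugate. The third eigenvalue near the origin is therefore real.

Let $w_*(\mu,\eps)$ be the real zero of $T$. If the right side of \eqref{mod} is positive at $w_*$, both roots are real by the intermediate value theorem. This holds when $(7-3\kappa)\gamma>0$, which proves the first part of (i).

In general, \eqref{mod} says that $(T-\mu H)(T+\mu H)=2\eps^2gH$. Each factor on the left has a real zero and $w$-derivative close to $-1$, so its modulus is at least $|\Im w|/2$. One of the factors has modulus at least $|\mu H|$. At a non-real root, therefore, $H\neq0$ and
\begin{equation}\label{modup}
|\Im\nu|\le4\eps^2|g|.
\end{equation}
If $\kappa=22/3$, then $\gamma=0$, and both $w_*-w_1$ and $g(w_*)$ are $O(\mu^2+\eps^2)$. A non-real root thus requires $\mu=O(\eps^2)$. Then \eqref{mod} gives $|w-w_*|^2\le C(\eps^4+\eps^2|w-w_*|)$. Hence $w-w_*$ and $g(w)$ are $O(\eps^2)$, and \eqref{modup} completes (i).

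In case (ii), the upper bound is \eqref{modup}. For the lower bound, choose a small $\mu>0$ with
\[
\tfrac12\big(\omega(1+\mu)+\omega(1-\mu)\big)=(7-3\kappa)\mu^2+5\mu^4=-\gamma\eps^2,
\]
and set $\nu=\frac12(\omega(\mu+1)+\omega(\mu-1))+\eps^2l$. Since $\eps=O(\mu)$, we have $w\to w_1$. The function $\eps^{-2}(c+B_{\pm1,\pm1})$ is analytic and equals $g$ at $\mu=0$. Therefore $\eps^{-2}N_{\pm1,\pm1}\to\mp l$ and $\eps^{-4}\det N\to-l^2-\gamma^2$. Hurwitz's theorem gives roots $l\to\pm i\gamma\neq0$.

For $\kappa=2/3$ we keep all three modes, and
\[
S=\diag(\kappa\mu-5\mu^2,\ \kappa\mu,\ \kappa\mu+5\mu^2)+O(|\mu|^3+|\mu|^{1/2}\eps+\eps^2).
\]
If $|\mu|\ge C\eps^{2/3}$ with $C$ large, then $\det(S-\nu)$ alternates in sign at $\nu-\kappa\mu=-8\mu^2,-2\mu^2,2\mu^2,8\mu^2$, so its three zeros are real. For smaller $|\mu|$ we have $\Im\nu=O(\eps^{4/3})$. Finally, take $\mu=m\eps^{2/3}$ and $\nu=\kappa\mu+\eps^{4/3}l$. Since $B_{0,\pm1}=2\eps+O(\eps^3)$,
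\[
\eps^{-4}\det(\nu-S)\to l^3-25m^4l-40m^3 .
\]
This cubic has non-real roots when $m=1/2$, which proves (iii).
\end{proof}

\subsection{Collisions of Order One and Two}\label{low}
At a collision we take $\mu_0=-X$ and $\nu_0=-\omega(X)$, so that the colliding indices are $0$ and $n$.

Let $1/4\le\kappa<2/3$ and $n=1$. By \eqref{list}, $J=\{0,1\}$. At $\mu=\mu_0$ and $\nu=\nu_0+\eps l$ we have $\eps^{-2}\det N\to-l^2/(XY)-4$. Hence $\Gamma\ge(2\sqrt{XY}+o(1))\eps$.

Let $7/3<\kappa<4$ and $n=2$, with $X<1<Y$ and $XY=(12-3\kappa)/5$. At the collision $Q_1=(\omega(1-X)+\omega(X))/(1-X)>0$, so $1\notin J$. Any third element of $J$ gives a collision of opposite signature and order at least $3$, and hence exactly $3$ by \eqref{list}. Its wavenumber is then $-X-1$ or $Y+1$. By the formula for $F_1$, either $X(X+1)$ or $Y(Y+1)$ equals $(3\kappa-2)/5=2-XY$. That is, $3X=2$ or $3Y=2$. This happens only when $X=2/3$, $Y=4/3$ and $\kappa=68/27$.

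For all other $\kappa$ in this range, $J=\{0,2\}$ and
\[
\eps^{-2}B_{20}\to2A_2-4/Q_1<0 ,
\]
in agreement with the nonvanishing found in \cite{CDT}. By \eqref{trans}, Lemma~\ref{cross} applies to $N_{00}$ and $N_{22}$ in the variables $(\mu,\nu,\eps)$. It gives $\Gamma\ge C\eps^2$.

\subsection{The Stable Triple Collision: $\kappa=68/27$}\label{triple}
At this value,
\[
\omega(-\tfrac53)=\omega(-\tfrac23)=\omega(\tfrac43)=-\tfrac{560}{729}.
\]
Up to reflection, this triple contains both collisions allowed by \eqref{list}, namely those of orders $2$ and $3$. Put $\kappa=68/27+d$ with $|d|\le\eps$, and $\mu=\mu_0+m$, $\nu=\nu_0+l$. To first order, the three values of $\omega$ change by
\[
L_1=\tfrac{106}9m+\tfrac{80}{27}d,\qquad L_2=-\tfrac{32}{27}m-\tfrac{10}{27}d,\qquad L_3=-\tfrac49m-\tfrac{28}{27}d .
\]
Only the two negative wavenumbers are coupled at order $\eps$. The Taylor series of $\det(\nu-S)$ in $(l,m,d,\eps)$ therefore begins with the homogeneous cubic
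\[
(l-L_3)\Big[(l-L_1)(l-L_2)-\tfrac{40}9\eps^2\Big].
\]
Maximizing over $m$ gives
\[
(L_1-L_3)(L_2-L_3)=\big(\tfrac{110}9m+4d\big)\big(\tfrac23d-\tfrac{20}{27}m\big)\le\tfrac{75}{22}d^2 .
\]
Since $75/22<40/9$, the square bracket is negative at $l=L_3$ if $\eps>0$. It is also negative there if $\eps=d=0$ and $m\ne0$. So the cubic has three distinct real roots on the compact set $m^2+\eps^2=1$, $|d|\le\eps$. After rescaling by $(m^2+\eps^2)^{1/2}$, the higher-order terms are uniformly small, and all three zeros of the determinant are real.

All our reductions are analytic in $\kappa$ near $68/27$. Lemma~\ref{origin}(i) and \eqref{upper} thus exclude non-real eigenvalues elsewhere, uniformly in $d$. This proves Theorem~\ref{main}(c).

\subsection{Collisions of Arbitrary Order: $\kappa\ge22/3$}
Let $K=\sqrt\kappa\notin\mathbb Z$ and $n=\lceil K\rceil\ge3$. By \eqref{list}, $n$ is the lowest order of a collision of opposite signature away from the origin. The function $\omega(\xi)+\omega(n-\xi)$ is positive at $\xi=0$ and negative at $\xi=1$. So we may take $0<X<1$, and then $\omega'(X)<\omega'(Y)$ by \eqref{trans}. Since $\omega(Y)=-\omega(X)<0$,
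\begin{equation}\label{theta}
n-1<Y<K,\qquad \theta:=K-n+1>1-X.
\end{equation}
Set $p_j=-P(j)$ and $q_j=-(\omega(j-X)+\omega(X))/(j-X)$. The latter is the value of $-Q_j$ at the collision. From $F_1$ and $F_2$,
\begin{align}
0<-q_1&=X\big(3\kappa-2+5X(1-X)\big)<\min(3\kappa-2,\ 3\kappa X),\label{q1}\\
0<q_2&=\frac{2(1-X)^2\big(3\kappa-12+5X(2-X)\big)}{2-X}<\frac{6\kappa(1-X)^2}{2-X}.\label{q2}
\end{align}
By Descartes' rule, $\omega(\xi)+\omega(X)$ has at most two positive roots. It is positive at $0$ and negative at $2-X$. So it has two simple positive roots, and $Y$ is the larger. It follows that $q_j>0$ for $2\le j\le n-1$, and that $0$ and $n$ are the only nonnegative elements of $J$. Also $\omega'(1)<0<\omega'(Y)$. As $\omega'$ is a quadratic in $\xi^2$, it is positive and increasing on $[Y,\infty)$.

At the collision, the $j$th entry of $(1+GW)^{-1}e_0$ is $v_j\eps^j+O(\eps^{j+2})$ for $0\le j<n$, and $B_{n0}=\Lambda_n\eps^n+O(\eps^{n+2})$. Here
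\begin{equation}\label{rec}
v_0=1,\qquad q_jv_j=2\sum_{i=0}^{j-1}A_{j-i}v_i\quad(1\le j<n),\qquad \Lambda_n=2\sum_{i=0}^{n-1}A_{n-i}v_i .
\end{equation}
Since $q_1<0$, these sums contain terms of both signs, and cancellation has to be ruled out.

\begin{lemma}\label{sign}
$\Lambda_n<0$ for every non-resonant $\kappa\ge22/3$.
\end{lemma}

\begin{proof}
We have $p_2,\dots,p_{n-1}>0>p_n$, so $A_1,\dots,A_{n-1}>0>A_n$ by \eqref{stokes}. It therefore suffices to show that $r_j=-v_j/A_j$ is positive for $1\le j\le n-1$. For $j\ge2$, symmetrizing \eqref{rec} gives
$q_jr_jA_j=\sum_{i=1}^{j-1}A_iA_{j-i}(r_i+r_{j-i})-2A_j$. By \eqref{stokes},
\begin{equation}\label{key}
q_jr_j\ge p_j\min_{0<i<j}(r_i+r_{j-i})-2 .
\end{equation}
By \eqref{q1}, $r_1=-2/q_1>2/(3\kappa-2)$. Thus $p_2r_1>6(\kappa-4)/(3\kappa-2)\ge1$, and $r_2>0$. This settles $n=3$.

Let $n\ge4$ and put
\[
\rho=\frac2{p_{n-1}}=\frac2{n(n-2)(K+n-1)\theta}.
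\]
We prove by induction that
\begin{equation}\label{ind}
r_j\ge(n-1-j)\rho\qquad(2\le j\le n-2).
\end{equation}

\emph{The case $j=2$.} Let $a=2-8/\kappa$. By \eqref{q1}, $p_2r_1>a/X$. Then \eqref{q2} and \eqref{key} give
\[
r_2>\frac{(a-X)(2-X)}{3\kappa X(1-X)^2}.
\]
The numerator equals $2a(1-X)^2+(3a-2)X(1-X)+(a-1)X^2$. It is therefore at least $MX(1-X)$, where $M=3a-2+2\sqrt{2a(a-1)}$. If $n=4$, then $a>10/9$ and $M>2$. If $n\ge5$, then $a>3/2$ and $M>4$. Using \eqref{theta} and $K<n$, we get in both cases
\[
r_2\,p_{n-1}>\frac{Mn(n-2)(K+n-1)}{3K^2}>\frac M3(n-2)\Big(2-\frac1n\Big)>2(n-3).
\]

\emph{The case $3\le j\le n-2$.} We need three inequalities:
\begin{equation}\label{three}
p_jr_1\geq2,\qquad p_j(n-j)\rho\ge2,\qquad q_j\le p_j\,\frac{n-j}{n-1-j}.
\end{equation}
For the first, $K>j+1$ gives $p_j/\kappa>(j-1)(2j+1)/(j+1)>3$. For the second, use $K-j\ge(n-j)\theta$, $K+j>(K+n-1)/2$, $j^2-1\ge\frac89j^2$ and $j(n-j)\ge2(n-2)$. As $n\ge5$ here, these give
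\[
p_j(n-j)\ge\tfrac{16}9(n-2)^2(K+n-1)\theta\ge p_{n-1}.
\]
For the third,
\[
q_j<-P(j-X)<(j^2-1)(K+j)(K-j+1)=p_j\Big(1+\frac1{K-j}\Big),
\]
and $K-j>n-1-j$.

At least one of $i$ and $j-i$ in \eqref{key} is $2$ or more. By the induction hypothesis, the minimum there is at least $(n-j)\rho+\min(r_1,(n-j)\rho)$. The first two inequalities in \eqref{three} give $q_jr_j\ge p_j(n-j)\rho$, and the third gives \eqref{ind}.

Finally, for $j=n-1$ the minimum in \eqref{key} exceeds $\rho$. Hence $q_{n-1}r_{n-1}>p_{n-1}\rho-2=0$.
\end{proof}

Section~\ref{triple} shows that a nonzero coupling need not produce instability when a third eigenvalue is present. We now exclude this effect in the present range.

\begin{lemma}\label{lower}
$\Gamma\ge(\sqrt{XY}\,|\Lambda_n|+o(1))\eps^n$ for every non-resonant $\kappa\ge22/3$.
\end{lemma}

\begin{proof}
If $J=\{0,n\}$, this follows from \eqref{trans} and Lemmas~\ref{cross} and~\ref{sign}. Otherwise there is a wavenumber $-Z$ with $\omega(Z)=\omega(X)$ and $Z-X$ a positive integer.

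\emph{Location of the third mode.} Since $\omega(Z)>0$ and $Z>1$, we have $Z>K$. By convexity,
\[
2\kappa(\kappa-1)(Z-K)=\omega'(K)(Z-K)<\omega(X)<\kappa X(1-X^2)<0.4\kappa .
\]
In particular $Z-K<X$, which forces $Z=n-1+X$. Thus $J=\{1-n,0,n\}$ and $Y+Z=2n-1$.

If $n=3$, then $Y<5/2$. This gives $\omega(X)>-\omega(5/2)=\frac{105}8(\kappa-\frac{25}4)>14$, contradicting $\omega(X)<0.4\kappa<3.6$. So $n\ge4$, and then $Z-K<0.025$. Since $Y>3$ and $K/Y<4/3$,
\[
K-Y=\frac{\omega(X)}{Y(Y^2-1)(K+Y)}<\frac{0.4}8\cdot\frac{16}{21}<0.04 .
\]
Therefore $Y<K<Z$ all lie within $0.04$ of $n-\frac12$, and $X<0.54$.

\emph{Splitting at second order.} Put $\mu=\mu_0+\eps^2m$ and $\nu=\nu_0+\eps^2l$. To leading order, $B_{jj}=-4\eps^2(Q_{j+1}^{-1}+Q_{j-1}^{-1})$. Using $F_1$, we find for $\xi=\mu_0+j\in\{-Z,-X,Y\}$ that
\[
\eps^{-2}\xi_jN_{jj}\to\omega'(\xi)m+2A_2\phi(\xi)-l,
\]
where
\[
\phi(\xi)=\xi\Big(\frac{60(\kappa-4)}{D_+(\xi)D_-(\xi)}-1\Big),\qquad D_\pm(\xi)=5\xi^2\pm5\xi+2-3\kappa .
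\]
We claim that these three affine functions of $(m,l)$ have no common zero. Write $\omega'(Y)=t\omega'(X)+(1-t)\omega'(Z)$ with $0<t<1$. As $\phi$ is odd, a common zero would imply
\begin{equation}\label{conc}
\phi(Y)+t\phi(X)+(1-t)\phi(Z)=0 .
\end{equation}
Since $-D_+(X)>3\kappa-12$ and $-D_-(X)>3\kappa-2>20$, we have $-0.54<\phi(X)<0$. For $\xi\ge K-0.04$,
\[
D_-(\xi)>2K^2-5.4K+2.2>0,\qquad D_+(\xi)>2K^2+4.6K+1.8 .
\]

If $n\ge5$, then $K>4.4$, and these lower bounds exceed $7(K-2)$ and $9(K+2)$ respectively. So $\phi(Y)$ and $\phi(Z)$ are negative, and \eqref{conc} fails.

If $n=4$, then $3.46<K<3.54$. We have
\[
D_+(Y)D_-(Y)<D_+(K)D_-(K)=(\kappa-4)(4\kappa-1)<50(\kappa-4),
\]
so $\phi(Y)>Y/5>0.6$. From $Z<K+0.04$ we get $D_-(Z)<10.6$ and $D_+(Z)<46.4$, while $60(\kappa-4)>478$. So $\phi(Z)>-0.2$. The left side of \eqref{conc} is positive, and the claim is proved.

\emph{Elimination.} Near the common zero of the functions for $-X$ and $Y$, the entry $\eps^{-2}N_{1-n,1-n}$ is thus bounded away from zero. Eliminating this mode changes $N_{00}$ and $N_{nn}$ by $O(\eps^{2n-4})=o(\eps^2)$. It changes $N_{n0}$ by $O(\eps^{3n-4})=o(\eps^n)$. Lemma~\ref{cross} with $r=n-2$, applied to $\eps^{-2}$ times the resulting matrix, gives the bound.
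\end{proof}

Away from the origin, every other pair of opposite signature has order greater than $n$. The reflected pair $(-Y,X)$ collides at $-\nu_0\ne\nu_0$. Hence \eqref{upper} and Lemma~\ref{origin}(i) give the matching upper bound, and
\begin{equation}\label{sharp}
\lim_{\eps\to0}\Gamma/\eps^{n}=\sqrt{XY}\,|\Lambda_n|>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{main} in the Non-Resonant Case}
For $\kappa<1/4$, stability follows from \eqref{upper}, \eqref{list} and Lemma~\ref{origin}(i). For $1/4\le\kappa<2/3$, combine \eqref{triv} with Section~\ref{low}. For $\kappa=2/3$, only the origin contributes, and Lemma~\ref{origin}(iii) applies.

For $2/3<\kappa<22/3$, there is no collision of order one in \eqref{list}. So $\Gamma=O(\eps^2)$ by \eqref{upper} and Lemma~\ref{origin}. The lower bound is given by Lemma~\ref{origin}(ii) or Section~\ref{low}, except at $\kappa=68/27$, where Section~\ref{triple} gives stability. The remaining range is \eqref{sharp}. \qed

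\section{Asymptotic Analysis of Resonant Solutions}\label{sec4}

Let $\kappa=K^2$ with $K\ge2$ an integer. We first list the small waves. The branches are those of \cite{C,HB}; we derive them to show that there are no others.

\subsection{The Solution Branches}
Lyapunov--Schmidt reduction expresses $u$ analytically in terms of $c$, $z=\hat u_1$, $b=\hat u_K$ and their conjugates. If $z=0$, then $u$ has period $2\pi/K$ by uniqueness, which is excluded. The selection rule of Section~\ref{sec3} still holds, with $b$ carrying weight $K$.

By the standard form of $O(2)$-equivariant maps \cite{GSS}, the reduced equation for mode $K$ is $b\Phi+z^K\Psi=0$. Here $\Phi$ and $\Psi$ are real functions of $c$, $|z|^2$, $|b|^2$ and $\Re(z^K\bar b)$. At zero, $\Psi$ equals
\[
R=\sum_{j=1}^{K-1}A_jA_{K-j}>0,
\]
with $A_j$ as in \eqref{stokes}. Taking $z=\eps>0$, we see that $b$ is real and nonzero. Hence $u$ is even. Below, $O_k$ denotes terms of order at least $k$ in $(\eps,b)$.

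For $K=2$, the reduced equations are $c+2b=O_2$ and $cb+\eps^2=O_3$. They give two branches $b=\tau\eps+O(\eps^2)$, with $\tau=\pm1/\sqrt2$.

For $K=3$, to second order $\hat u_2=(\eps^2+2\eps b)/15$, $\hat u_4=-2\eps b/105$ and $\hat u_6=-b^2/945$. The reduced equations become
\[
c=-\tfrac2{15}\eps^2-\tfrac25\eps b-\tfrac8{35}b^2+O_3,\qquad 109b^3+189b^2\eps-45b\eps^2-63\eps^3=O_4 .
\]
They give three branches $b=\tau\eps+O(\eps^2)$, with one value of $\tau$ in each of $(-2,-1)$, $(-1,-\frac12)$ and $(0,1)$.

For $K\ge4$, set
\[
R_1=\frac2{3(\kappa-4)},\qquad R_2=-\frac4{P(K-1)}-\frac4{P(K+1)}=\frac{40}{(\kappa-4)(4\kappa-1)},\qquad R_3=-\frac2{P(2K)} .
\]
The reduced equations are
\[
c=-R_1\eps^2-R_2b^2+O_3,\qquad b\big[(R_1-R_2)\eps^2+(R_2-R_3)b^2+O_3\big]=(R+O_1)\eps^K .
\]
Since $R_1>R_2>R_3$, the quadratic form is positive definite, and $b=O(\eps^{K-2})$. This gives one branch $b=\tau\eps^{K-2}+O(\eps^{K-1})$, with $\tau=R/(R_1-R_2)>0$.

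In each case $\tau$ is a simple root of the rescaled equation, so the branch is analytic in $\eps$.

\subsection{Instability of Every Branch}
The five modes $0,\pm1,\pm K$ meet at the origin. The proof rests on the fact that
\[
\omega''(1)=14-6\kappa<0<14K^3-6K=\omega''(K).
\]
These signs allow one of the pairs $\pm1$ and $\pm K$ to collide again at a small nonzero $\mu$.

Let $k=K$ if $\tau>0$ and $k=1$ if $\tau<0$, and let $k'$ be the other element of $\{1,K\}$. Let $\eta=\eps^{1/2}$ for $K=2$ and $\eta=\eps$ for $K\ge3$. Put
\[
\mu=\eta m,\qquad\nu=\omega'(k)\mu+\eta^2l,\qquad m>0 .
\]
Then $Q_0\to\kappa-\omega'(k)\ne0$, so we may use \eqref{red} on the modes $\pm1,\pm K$. All entries are analytic in $(m,l,\eta)$. They are $O(\eta^2)$, except for
\[
N_{\pm k',\pm k'}=\pm\eta m\,\frac{\omega'(k')-\omega'(k)}{k'}+O(\eta^2).
\]
As $\omega'(1)<0<\omega'(K)$, we can eliminate the modes $\pm k'$. This changes the other entries by $O(\eta^3)$. The resulting matrix $\tilde N$ satisfies
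\[
\eta^{-2}\tilde N_{\pm k,\pm k}\to\frac{\omega''(k)m^2/2\mp l}{k}+e,\qquad e=\lim_{\eta\to0}\eta^{-2}(c+B_{kk}).
\]

We check below that $e\,\omega''(k)<0$. Both limits then vanish at $l=0$ and $m=m_0=(-2ke/\omega''(k))^{1/2}$. We also check that $\tilde N_{k,-k}=\eta^{2+r}h$, where $h$ is analytic and has a nonzero value $h_0$, independent of $l$, at $m=m_0$, $\eta=0$. These two facts imply that $\Gamma\ge C\eta^{2+r}$. For $r\ge1$ this is Lemma~\ref{cross}. For $r=0$ it follows from $\eta^{-4}\det\tilde N\to-l^2/k^2-h_0^2$ at $m=m_0$.

When $k=K$, the coefficient of $b^2$ in $B_{K,-K}$ tends to
\[
\gamma_K=-\frac2{P(2K)}-\frac4{\kappa-\omega'(K)}=\frac4{\kappa(2\kappa-3)}-\frac2{3\kappa(4\kappa-1)}>0 .
\]

\emph{$K\ge4$.} Here $k=K$ and $e=R_2-R_1<0$. By the selection rule, $B_{\pm K,j}=O(\eps^{K-1})$ for $j=\pm1$. Also, every monomial in $B_{K,-K}$ other than $b^2$ is $O(\eps^{2K-2})$. Thus $\tilde N_{K,-K}=\gamma_K\tau^2\eps^{2K-4}+O(\eps^{2K-3})$, and $\Gamma\ge C\eps^{2K-4}$.

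\emph{$K=3$.} Here $r=0$, and only the terms $W-WGW$ in \eqref{red} matter. They give
\[
\begin{array}{lll}
0<\tau<1:&\quad e=\gamma_3\tau^2-\dfrac2{15\tau}<0,&\quad h_0=\gamma_3\tau^2=\dfrac{26}{945}\tau^2>0,\\[9pt]
\tau<-\frac12:&\quad e=-\dfrac2{75}-\dfrac{2\tau}5>0,&\quad h_0=-\dfrac2{75}+\dfrac{4\tau}5<0 .
\end{array}
\]
So $\Gamma\ge C\eps^2$ on all three branches.

\emph{$K=2$.} Here $e=-2\tau$, which has the required sign on both branches. If $\tau<0$, then $r=0$ and $h_0=2\tau$, so $\Gamma\ge C\eps$.

If $\tau>0$, then $m_0^2=2\tau/25$, and the eliminated modes contribute at leading order. The relevant entries are $N_{\pm1,\pm1}\sim\mp30\mu$, $N_{1,-1}\sim2b$ and $N_{\pm2,\pm1}\sim2\eps$, while $N_{\pm2,\mp1}=O(\eps^2)$. With $\gamma_2=17/90$ we find
\[
\tilde N_{2,-2}=\frac{17}{90}b^2-\frac{8\eps^2b}{900\mu^2}+O(\eta^5).
\]
Hence $r=2$ and $h_0=\frac{17}{180}-\frac19=-\frac1{60}$, so $\Gamma\ge C\eps^2$.

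This proves part (b) and completes the proof of Theorem~\ref{main}. \qed

\section{Conclusion and Discussion}\label{sec5}

In the normalization $\alpha=1$ of \cite{TDK}, the small waves are unstable exactly when $0<\beta\le4/5$ and $\beta\ne27/95$. The necessary condition found there, a collision of opposite signature away from the origin, thus implies instability of the wave for every $\beta$ but one. At $\beta=27/95$, two eigenvalues of equal signature repel each other at order $\eps$, and the eigenvalue of opposite signature passes through the gap between them. A calculation that keeps only two modes cannot detect this.

The instabilities are also nonlinear. Jin \emph{et al.} \cite[Theorem 1.1]{JLL} consider KdV-type equations with a smooth nonlinearity and a smooth even symbol comparable to a positive power of $|\xi|$ at infinity, a class that includes \eqref{kaw}. They show that an unstable eigenvalue at any Floquet exponent implies orbital instability in $L^2$ under perturbations of some period $2\pi q$, which may be taken arbitrarily small in any $H^s$. Their theorem applies to every unstable wave in Theorem~\ref{main}.

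Several questions remain. The amplitude threshold in Theorem~\ref{main} depends on $\kappa$, and we do not claim that the exponents in part (b) are sharp. For $\kappa\ge22/3$ we have shown that the dominant collision is unstable, but we have not decided what happens at each collision of higher order. Finally, the nonlinearities $u^{p+1}$ with $p\ge2$ considered in \cite{TDK} would need their own version of Lemma~\ref{sign}.

\end{document}
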